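# A short real-variable proof of the Li–Liu–Yamamoto uniqueness theorems for time-fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Yamamoto proved that Cauchy data at a single point determine the spatial factor of the source in a one-dimensional time-fractional diffusion equation with a bounded potential, with no boundary conditions. They deduced this from a unique continuation theorem for weak solutions with unknown initial value. We prove both theorems by one short argument, which uses no complex analysis, spectral theory, Mittag-Leffler functions or theory of the forward problem. The argument also covers observation at an end point, a case they left aside.

## 1. Introduction

### The theorem

Fix $T>0$ and let
$$
J^\alpha g(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-\sigma)^{\alpha-1}g(\sigma)\,d\sigma .
$$
For $0<\alpha<1$ and a Hilbert space $X$, the Caputo derivative used in [5] is $\partial_t^\alpha=(J^\alpha)^{-1}$, with domain $H_\alpha(0,T;X)=J^\alpha L^2(0,T;X)$. We take this standard description (see [3]) as the definition. Equations (1) and (2) below are understood in $L^2(0,T;H^{-1}(0,1))$.

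**Theorem 1.** *Let $0<\alpha<1$, $p\in L^\infty(0,1)$ and $x_0\in[0,1]$.*

**(A)** *Let $f\in L^2(0,1)$, and let $\rho\in H^1(0,T)$ with $\rho(0)\ne0$. Suppose that $u\in H_\alpha(0,T;H^1(0,1))$ satisfies*
$$
\partial_t^\alpha u-u_{xx}+p(x)u=\rho(t)f(x). \tag{1}
$$
*If $J^\alpha u(x_0,\cdot)=(J^\alpha u)_x(x_0,\cdot)=0$ in $(0,T)$, then $f=0$ and $u=0$.*

**(B)** *Let $a\in L^2(0,1)$. Suppose that $u\in L^2(0,T;H^1(0,1))$ satisfies $u-a\in H_\alpha(0,T;H^{-1}(0,1))$ and*
$$
\partial_t^\alpha (u-a)-u_{xx}+p(x)u=0. \tag{2}
$$
*If $J^\alpha u(x_0,\cdot)=(J^\alpha u)_x(x_0,\cdot)=0$ in $(0,T)$, then $a=0$ and $u=0$.*

Section 4 shows that these traces exist, also at the end points.

### Previous results

For $0<x_0<1$, (A) with the conclusion $f=0$ is Theorem 1.1 of Li, Liu and Yamamoto [5], and (B) is their Theorem 1.2. They remark that the extension to $x_0\in\{0,1\}$ "seems not trivial".

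Earlier, Li and Yamamoto [4] proved (B) for $p=0$ and more regular solutions. They used a fractional theta function, the Phragmén–Lindelöf principle and Titchmarsh's convolution theorem. Lin and Nakamura [6] treat unique continuation in every dimension by Carleman estimates. They assume smooth principal coefficients and strong solutions and formulate the time derivative differently, so their result does not contain Theorem 1. Imanuvilov, Ito and Yamamoto [2] use (B) as an input to an inverse coefficient problem.

To my knowledge, the proof in [5] is the only one in this generality. It has four stages.

1. The solution is regularized and extended past $t=T$ by solving an auxiliary Neumann problem. The extension is estimated by eigenfunction expansions and Mittag-Leffler functions, so that it has a Laplace transform.
2. Sturm–Liouville asymptotics, the Phragmén–Lindelöf principle, Liouville's theorem and completeness of eigenfunctions give $a=0$.
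3. A second Phragmén–Lindelöf argument and uniqueness for the forward problem give $u=0$.
4. Part (A) is deduced from (B) by a fractional Duhamel principle, the Fredholm alternative and Titchmarsh's theorem.

### What is new

The contribution is a proof that needs none of the tools in this list. It rests on three observations.

- After applying $J^\alpha$, equations (1) and (2) have the same form. This removes stage 4.
- The solution need not be extended. The Laplace transform over $(0,T)$ turns the equation into an ordinary differential equation in $x$ with an error of size $e^{-sT}$. Solving it from $x_0$ amplifies the error by at most $Ce^{s^{\alpha/2}}$. This replaces stage 1.
- The solution of $w''=(k^2+p)w+f$ with zero Cauchy data is the two-sided Laplace transform, in the variable $k$, of a compactly supported *even* function. Polynomial growth in $k$ forces that function to vanish on a half-line, and hence everywhere. This replaces stage 2, and the same half-line lemma replaces stage 3.

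Apart from basic integration theory, the proof uses only the unique solvability of linear ordinary differential equations with integrable coefficients. The end-point case comes at no extra cost.

Several ingredients are known. The comparison of $e^{-sT}$ with $e^{s^{\alpha/2}}$ comes from [4, 5], and truncated Laplace transforms are familiar from Ikehata's enclosure method [1]. Lemma 2 is the classical theorem on bounded moments, with the proof based on Phragmén's discontinuous factor (see [8] and [9, Ch. VI, §5]). Versions of it are derived by complex analysis in [4, 5]. Lemma 3 is a variant of the classical transformation-operator representation [7, Ch. 1]. Both lemmas are proved in full.

## 2. Two lemmas

**Lemma 2.** *Let $g\in L^1(\mathbb R)$ have compact support, let $c\in\mathbb R$, and put $M(k)=\int_{\mathbb R} e^{k\tau}g(\tau)\,d\tau$. Suppose that $e^{-kd}M(k)\to0$ as $k\to+\infty$, for every $d>c$. Then $g=0$ a.e. on $(c,\infty)$.*

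*Proof.* Fix $d>c$. For $k>0$, expanding the outer exponential gives
$$
\int_{\mathbb R}\Big[1-\exp\big(-e^{k(\tau-d)}\big)\Big]g(\tau)\,d\tau
=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,e^{-jkd}M(jk),
$$
since the series converges uniformly on the support of $g$. The right side has modulus at most $e\cdot\sup_{m\ge k}e^{-md}|M(m)|$, which tends to $0$ as $k\to\infty$. The bracket lies in $[0,1]$, and it tends to $1$ for $\tau>d$ and to $0$ for $\tau<d$. By dominated convergence, $\int_d^\infty g=0$. This holds for every $d>c$, and differentiating in $d$ proves the lemma. ∎

Fix $L>0$ and $p\in L^1(0,L)$. For $k>0$ and $h\in L^1(0,L)$, let $S_kh\in W^{2,1}(0,L)$ be the unique solution $w$ of
$$
w''=(k^2+p)w+h,\qquad w(0)=w'(0)=0. \tag{3}
$$
The map $S_k$ is linear.

**Lemma 3.** *For each $h\in L^1(0,L)$ there is a bounded Borel function $z$ on $[0,L]\times\mathbb R$, even in $\tau$ and zero for $|\tau|\ge x$, such that*
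$$
S_kh(x)=\int_{\mathbb R}e^{k\tau}z(x,\tau)\,d\tau\qquad\text{for all }k>0,\ x\in[0,L]. \tag{4}
$$
*Moreover,*
$$
|S_kh(x)|\le L\,e^{L\|p\|_1}\,e^{kL}\,\|h\|_1. \tag{5}
$$

*Proof.* Let $b_\ell=\frac12\mathbf 1_{(-\ell,\ell)}$. Then $\|b_\ell\|_1=\ell$ and $\int e^{k\tau}b_\ell(\tau)\,d\tau=k^{-1}\sinh k\ell$. With $*$ denoting convolution in $\tau$, define
$$
z_0(x,\cdot)=\int_0^x h(\xi)\,b_{x-\xi}\,d\xi,\qquad
z_{n+1}(x,\cdot)=\int_0^x p(\xi)\,b_{x-\xi}*z_n(\xi,\cdot)\,d\xi .
$$
By induction, $z_n$ is even in $\tau$, vanishes for $|\tau|\ge x$, and satisfies
$$
|z_n(x,\tau)|\le\frac{\|h\|_1}{2\,n!}\Big(L\int_0^x|p|\Big)^n .
$$
So $z=\sum_{n\ge0} z_n$ converges uniformly, has the same symmetry and support, and obeys $|z|\le\frac12e^{L\|p\|_1}\|h\|_1$. Summing the recursion gives
$$
z(x,\cdot)=\int_0^x\Big(h(\xi)\,b_{x-\xi}+p(\xi)\,b_{x-\xi}*z(\xi,\cdot)\Big)\,d\xi .
$$
Multiply by $e^{k\tau}$ and integrate in $\tau$, which turns convolutions into products. The right side $w(x)$ of (4) then satisfies
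$$
w(x)=\int_0^x\frac{\sinh k(x-\xi)}{k}\,\big(h(\xi)+p(\xi)w(\xi)\big)\,d\xi .
$$
This is the variation-of-constants form of (3), so $w=S_kh$. Estimate (5) follows from (4), the support of $z$ and the bound on $z$. ∎

## 3. The main argument

For $g\in L^1(0,T)$ and $s>0$, write
$$
\hat g(s)=\int_0^Te^{-st}g(t)\,dt .
$$
Let $0<\alpha\le 1$. Since $\int_\sigma^\infty e^{-st}(t-\sigma)^{\alpha-1}dt=\Gamma(\alpha)s^{-\alpha}e^{-s\sigma}$, Fubini's theorem gives
$$
\hat g(s)-s^\alpha\,\widehat{J^\alpha g}(s)
=\frac{s^\alpha}{\Gamma(\alpha)}\int_0^Tg(\sigma)\int_T^\infty e^{-st}(t-\sigma)^{\alpha-1}\,dt\,d\sigma .
$$
In the inner integral, $(t-\sigma)^{\alpha-1}\le(t-T)^{\alpha-1}$. Hence
$$
\big|\hat g(s)-s^\alpha\,\widehat{J^\alpha g}(s)\big|\le e^{-sT}\|g\|_{L^1(0,T)} . \tag{6}
$$

**Proposition 4.** *Let $0<\alpha\le1$, $Q=(0,L)\times(0,T)$ and $p,f\in L^1(0,L)$. Let $r\in L^1(0,T)$ satisfy, for some $N\ge0$,*
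$$
|\hat r(s)|\ge s^{-N}\qquad\text{for all large }s. \tag{7}
$$
*Suppose that $u\in L^1(Q)$, that $v=J^\alpha u$ belongs to $L^1(0,T;W^{2,1}(0,L))$, and that*
$$
v_{xx}=p(x)v+u-r(t)f(x)\quad\text{a.e. in }Q. \tag{8}
$$
*If $v(0,\cdot)=v_x(0,\cdot)=0$ a.e. in $(0,T)$, then $f=0$ and $u=0$.*

*Proof.* **Step 1: one estimate.** For $s>0$ put
$$
k=s^{\alpha/2},\qquad E_s=\hat u(\cdot,s)-s^\alpha\hat v(\cdot,s).
$$
Applying (6) to $u(x,\cdot)$ and integrating in $x$ gives $\|E_s\|_{L^1(0,L)}\le e^{-sT}\|u\|_{L^1(Q)}$.

The integral defining $\hat v(\cdot,s)$ converges in $W^{2,1}(0,L)\subset C^1[0,L]$, so it commutes with $\partial_x^2$ and with the traces. Transforming (8) therefore yields
$$
\hat v''=(k^2+p)\hat v+E_s-\hat r(s)f,\qquad \hat v(0,s)=\hat v'(0,s)=0 .
$$
That is, $\hat v(\cdot,s)=S_kE_s-\hat r(s)S_kf$. Applying (5) to $E_s$, we obtain
$$
\big|\hat v(x,s)+\hat r(s)\,S_kf(x)\big|\le C\exp\big(Ls^{\alpha/2}-Ts\big) \tag{9}
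$$
for all $x\in[0,L]$ and $s>0$, with $C$ independent of $x$ and $s$.

**Step 2: $f=0$.** Fix $x\in[0,L]$. The right side of (9) is bounded in $s$, and $|\hat v(x,s)|\le\|v(x,\cdot)\|_{L^1(0,T)}<\infty$. Thus (7) and (9) give
$$
S_kf(x)=O(s^N)=O(k^{2N/\alpha})\qquad\text{as }k\to+\infty .
$$
Let $z$ be the function given by Lemma 3 for $h=f$. By (4) and Lemma 2 with $c=0$, we have $z(x,\tau)=0$ for a.e. $\tau>0$. Since $z(x,\cdot)$ is even, it vanishes a.e. on $\mathbb R$, so $S_kf(x)=0$. As $x$ was arbitrary, $S_kf\equiv0$, and (3) gives $f=0$.

**Step 3: $u=0$.** Estimate (9) now reads
$$
|\hat v(x,s)|\le C\exp\big(Ls^{\alpha/2}-Ts\big).
$$
Fix $x$, and let $g(\tau)=v(x,-\tau)$ on $(-T,0)$ and $g=0$ elsewhere. In the notation of Lemma 2, $M(s)=\hat v(x,s)$. Since $s^{\alpha/2}=o(s)$, we have $e^{-sd}M(s)\to0$ for every $d>-T$. Lemma 2 with $c=-T$ gives $v(x,\cdot)=0$ a.e. Hence $v=0$, and (8) gives $u=0$. ∎

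## 4. Proof of Theorem 1

Put $v=J^\alpha u\in L^2(0,T;H^1(0,1))$ and apply $J^\alpha$ to (1) or (2). The operator $\partial_x^2-p$ is bounded from $H^1(0,1)$ to $H^{-1}(0,1)$, so it commutes with $J^\alpha$. In both cases we get
$$
v_{xx}=pv+u-r(t)f(x)\qquad\text{in }L^2(0,T;H^{-1}(0,1)),
$$
where $r=J^\alpha\rho$ in case (A), while $r=1$ and $f=a$ in case (B).

The right side lies in $L^2((0,1)\times(0,T))$. Since there is only one space variable, this means that $v\in L^2(0,T;H^2(0,1))$. In particular, $v$ and $v_x$ have traces in $L^2(0,T)$ at every $x_0\in[0,1]$.

It remains to check (7). In case (B), $s\hat r(s)=1-e^{-sT}\to1$ as $s\to\infty$. In case (A), $\rho$ is continuous on $[0,T]$, so dominated convergence gives
$$
s\hat\rho(s)=\int_0^{sT}e^{-\sigma}\rho(\sigma/s)\,d\sigma\longrightarrow\rho(0).
$$
By (6), $s^{1+\alpha}\hat r(s)\to\rho(0)\ne0$. So (7) holds with $N=2$ in both cases.

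Now apply Proposition 4 on $(x_0,1)$ in the variable $x-x_0$, and on $(0,x_0)$ in the variable $x_0-x$, omitting an interval if it is empty. This gives $f=0$ in $(0,1)$ and $u=0$ in $(0,1)\times(0,T)$. ∎

## 5. Remarks

1. **Classical unique continuation.** If a solution of (2) as in (B) vanishes on $I\times(0,T)$ for a nonempty open interval $I$, then (B) with $x_0\in I$ gives $u=0$. This is Corollary 1.3 of [5].

2. **More general sources.** The hypotheses $\rho\in H^1(0,T)$ and $\rho(0)\neq0$ served only to verify (7). Part (A) therefore holds for any $\rho\in L^2(0,T)$ with $\rho(t)\sim ct^\beta$ as $t\to0^+$, where $c\ne0$ and $\beta\ge0$. Indeed, splitting the integral at a small fixed time and substituting as above gives $s^{1+\beta}\hat\rho(s)\to c\,\Gamma(1+\beta)$, and (7) follows from (6).

3. **Orders between 1 and 2.** Proposition 4 also holds for $1<\alpha<2$. In that range $(t-\sigma)^{\alpha-1}\le(t-T)^{\alpha-1}+T^{\alpha-1}$, so the right sides of (6) and (9) gain a factor $1+(sT)^{\alpha-1}/\Gamma(\alpha)$. Since still $s^{\alpha/2}=o(s)$, Steps 2 and 3 are unchanged.
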